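\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Sym}{\operatorname{Sym}}

\title{Selflessness of topological full groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
It is an open problem whether every non-trivial $C^*$-simple group has a selfless reduced $C^*$-algebra. We give a positive answer for the topological and alternating full groups of all minimal actions of countable groups on the Cantor set. In particular, such an alternating full group is either amenable, or its reduced $C^*$-algebra has strict comparison, stable rank one and real rank zero.
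\end{abstract}
\maketitle

\section{Introduction}

A non-trivial group $G$ is \emph{$C^*$-selfless} if the diagonal embedding of $C^*_r(G)$ into some ultrapower extends to a trace-preserving embedding of the reduced free product $C^*_r(G)*C^*_r(G)$. Selflessness was introduced by Robert in \cite{Rob25}, where it is shown to imply simplicity, stable rank one and strict comparison. Whether every non-trivial $C^*$-simple group is $C^*$-selfless is an open problem (see \cite[Problem XCI]{STW25} and \cite{Vig26,Ari26}).

In \cite{AGKP25}, Amrutam, Gao, Kunnawalkam Elayavalli and Patchell proved that non-abelian free groups, and many other groups with rapid decay, are $C^*$-selfless. Ozawa (\cite{Oza25}) obtained the same conclusion for infinite groups with a topologically free extreme boundary and for acylindrically hyperbolic groups with trivial finite radical. Vigdorovich (\cite{Vig26}) solved the problem for linear groups, and Arimoto (\cite{Ari26}) treated a class of groups of homeomorphisms which includes Thompson's group $V$.

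A different source of $C^*$-simple groups is given by the topological full group $\sF(\alpha)$ and the alternating full group $\sA(\alpha)$ of a minimal action $\alpha$ on the Cantor set. After work of Le Boudec and Matte Bon (\cite{LBMB18}), Brix and Scarparo (\cite{BS19}), and Kerr and Tucker-Drob (\cite{KTD23}), Scarparo proved in \cite{Sca23} that they are $C^*$-simple exactly when $\sA(\alpha)$ is non-amenable. This hypothesis comes with no explicit free subgroup or boundary. The action on the Cantor set is never topologically free, and it may preserve a probability measure.

We solve the problem for these groups, with no assumption on $\alpha$ besides minimality. For arbitrary $C^*$-simple groups it remains open.

\begin{theorem*}[Theorem \ref{thm:main}]
Suppose that $\alpha$ is a minimal action of a countable group on the Cantor set and that $\sA(\alpha)\leq H\leq\sF(\alpha)$. Then the following are equivalent:
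\begin{enumerate}
\item[(i)] $\sA(\alpha)$ is non-amenable;
\item[(ii)] $H$ is $C^*$-simple;
\item[(iii)] $H$ is $C^*$-selfless.
\end{enumerate}
\end{theorem*}

\begin{corollary*}[Corollary \ref{cor:main}]
Under these conditions, $C^*_r(H)$ has strict comparison, stable rank one, real rank zero and a unique normalized $2$-quasitrace.
\end{corollary*}

We prove strict comparison, which suffices by a recent theorem of Robert (\cite{Rob26}). As in the work of Matui and Sato (\cite{MS12}), the main point is to absorb elements of small trace. Our tool combines Powers averages with Kashin's almost Euclidean subspaces of $\ell^1$ (\cite{Kas77}), and it is applied twice. The first application dominates an element of small trace by a projection of small trace coming from a finite group with tiny support. The second one absorbs this projection, by means of finite groups supported elsewhere.

\section{Preliminaries}

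\subsection*{Comparison}
Let $B$ be a unital $C^*$-algebra with a tracial state $\tau$, which we extend to $M_n(B)$ without normalizing. For positive matrices $a,b$ over $B$, we write $a\precsim b$ if $x_k^*bx_k\to a$ for some sequence $(x_k)$, and $a\sim b$ if also $b\precsim a$. Recall that $x^*x\sim xx^*$, that $a\leq b$ implies $a\precsim b$, and that $a+b\precsim a\oplus b$, with equivalence if $ab=0$. Furthermore, $a\precsim b$ if $(a-\eps)_+\precsim b$ for all $\eps>0$.

Let $d_\tau(a):=\lim_k\tau(a^{1/k})$. We say that $B$ has \emph{strict comparison} with respect to $\tau$ if $d_\tau(a)<d_\tau(b)$ implies $a\precsim b$. By cutting down $a$ and $b$, one sees that it makes no difference to allow $a,b\in(B\otimes\mathcal K)_+$.

By \cite[Theorem 1.1]{Rob26}, a simple, unital, infinite-dimensional $C^*$-algebra which has a unique tracial state, and strict comparison with respect to it, is selfless. By \cite[Theorem 3.1]{Rob25}, a $C^*$-algebra which is selfless with respect to a trace is simple and has stable rank one, strict comparison and a unique normalized $2$-quasitrace.

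\subsection*{$C^*$-simplicity}
Let $G$ be a countable group. We identify elements of $G$ with their left translation operators on $\ell^2G$, and write $1_P$ for the projection onto $\ell^2P$, for $P\subset G$. The canonical trace on $C^*_r(G)$ is denoted by $\tau$, and $\|z\|_2:=\tau(z^*z)^{1/2}$.

Suppose that $G$ is $C^*$-simple. By \cite{Haa16} and \cite{Ken20}, it has \emph{Powers averaging}: given $F\subset G\setminus\{1\}$ finite and $\eps>0$, there are $t_1,\dots,t_N\in G$ such that
\begin{equation}\label{eq:powers}
\Big\|\frac1N\sum_{i=1}^Nt_i^{-1}ft_i\Big\|<\eps\qquad(f\in F).
\end{equation}
In particular, $\tau$ is the only tracial state. Moreover, by \cite{Ken20}, every confined subgroup of $G$ is non-amenable. Here a subgroup is \emph{confined} if some finite subset of $G\setminus\{1\}$ meets all of its conjugates.

The next lemma is a standard consequence of boundary theory.

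\begin{lemma}\label{lem:boundary}
Given a non-amenable group $L$ and $\eps>0$, there are $Y\subset L$ and finitely supported probability measures $\nu,\nu'$ on $L$, with rational weights, such that $\nu\{l:lh\notin Y\}\leq\eps$ and $\nu'\{l:lh\in Y\}\leq\eps$ for all $h\in L$.
\end{lemma}
\begin{proof}
There is a minimal strongly proximal compact $L$-space $Z$ with more than one point (\cite{Gla76}). Let $O\subset Z$ be non-empty and open, and let $\varphi\colon Z\to[0,1]$ be continuous, supported in $O$, with maximum $1$. For each probability measure $\mu$ on $Z$, we have $\sup_l\int\varphi(lz)\,d\mu(z)=1$. By the Hahn--Banach theorem, some convex combination of translates of $\varphi$, which we may take rational, is everywhere at least $1-\eps$. Apply this to two disjoint open sets $O,O'$, fix $z_0\in Z$, and put $Y:=\{h:hz_0\in O\}$.
\end{proof}

\subsection*{Topological full groups}
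Fix a minimal action $\alpha$ of a countable group $\Gamma$ on the Cantor set $X$. Call a map between clopen subsets of $X$ \emph{piecewise} if its domain has a finite clopen partition on each part of which it agrees with an element of $\Gamma$. The piecewise homeomorphisms of $X$ form the countable group $\sF(\alpha)$. By minimality and compactness, every clopen set admits a piecewise map into every non-empty clopen set.

A \emph{$d$-multisection} consists of $d$ disjoint non-empty clopen sets, the levels, with compatible piecewise identifications between them. Thus their union, the domain, has the form $Y\times\{1,\dots,d\}$, and $\Sym(d)$ embeds in $\sF(\alpha)$ by permuting the levels. For $W\subset X$ open, let $\sA(W)$ be the group generated by the even permutations of levels of multisections with domain in $W$. Nekrashevych's alternating full group (\cite{Nek19}) is $\sA(\alpha)=\sA(X)$.

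The group $\sA(W)$ is the directed union of the groups $\sA(V)$, for $V\subset W$ clopen. We have $f\sA(W)f^{-1}=\sA(fW)$ for $f\in\sF(\alpha)$, and $\sA(W)$ commutes with every homeomorphism fixing $W$ pointwise.

\begin{lemma}\label{lem:full}
Let $W\subset X$ be non-empty and open, and let $Q\subset X$ be finite.
\begin{enumerate}
\item[(a)] If $g\in\sF(\alpha)$ and $x,gx\in W$, then $g$ agrees near $x$ with an element of $\sA(W)$.
\item[(b)] The group $\sA(W)$ contains $\Alt(n)$ for all $n$, and $gQ\subset W$ for some $g\in\sA(\alpha)$.
\item[(c)] Given $f_1,\dots,f_k\in\sF(\alpha)\setminus\{1\}$, there are non-empty clopen sets $W_j$ such that the $2k$ sets $W_j$, $f_jW_j$ are pairwise disjoint and miss $Q$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each orbit meets $W$ in an infinite set, and finitely many distinct points of an orbit have arbitrarily small neighborhoods which form a multisection. This gives the copies of $\Alt(n)$. A product of disjoint $3$-cycles, one for each point of $Q$, moves $Q$ into $W$.

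Part (a) is the argument of \cite[Lemma 3.3]{Sca23}. If $gx\neq x$, a $3$-cycle does the job. If $gx=x$, write $g=(gh^{-1})h$ with $hx\in W\setminus\{x\}$.

For (c), each $f_j$ moves infinitely many points. Hence we can choose $x_1,\dots,x_k$ successively so that the points $x_j,f_jx_j$ are distinct and outside $Q$. Take small neighborhoods of them.
\end{proof}

By \cite[Theorem 3.5]{Sca23}, if $\sA(\alpha)$ is non-amenable, then all groups between $\sA(\alpha)$ and $\sF(\alpha)$ are $C^*$-simple. For $V$ non-empty and clopen, Lemma \ref{lem:full}(a) shows that $\sA(V)$ acts minimally on $V$ and is the alternating full group of this action. Therefore $\sA(V)$ is $C^*$-simple whenever it is non-amenable.

\section{Comparison from Powers averages}

In this section, $G$ is any countable group. The following notion records that a matrix algebra inside $C^*_r(G)$ turns the vectors on which a contraction is large into sparse vectors.

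\begin{definition}\label{def:frame}
Let $z\in C^*_r(G)$ be a contraction and $\eps>0$. An \emph{$\eps$-frame} for $z$ consists of elements $t_1,\dots,t_N\in G$, subsets $P_1,\dots,P_N\subset G$, and matrix units $(e_{ij})_{i,j=1}^N$ in $C^*_r(G)$ commuting with every $t_k$, such that:
\begin{enumerate}
\item[(a)] each element of $G$ lies in at most $\eps N$ of the sets $P_i$;
\item[(b)] with $q:=\sum_ie_{ii}$, every $\xi\in q\ell^2G$ satisfies
$$\|z\xi\|\leq\Big(\sum_{i=1}^N\|1_{P_i}t_i^{-1}e_{1i}\xi\|^2\Big)^{1/2}+(\|z\|_2+\eps)\|\xi\|.$$
\end{enumerate}
We call $q$ the \emph{unit} of the frame.
\end{definition}

Notice that an $\eps$-frame for $z$ is a $3\eps$-frame for any contraction $z'$ with $\|z-z'\|\leq\eps$.

\begin{lemma}\label{lem:schur}
Let $z\in\C G$ be a contraction, and let $F\subset G\setminus\{1\}$ be a finite symmetric set such that $z^*z$ is supported on $F\cup\{1\}$. Suppose that
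$$\Big\|\frac1N\sum_{i=1}^N\sum_{f\in F}t_i^{-1}ft_i\Big\|<\eps^3.$$
Let $(e_{ij})_{i,j=1}^N$ be matrix units in $C^*_r(G)$, with unit $q$, which commute with the $t_k$ and with $qz^*zq$. Then they are part of an $\eps$-frame for $z$.
\end{lemma}
\begin{proof}
We use the Schur test. The operators $S_i:=\sum_{f\in F}t_i^{-1}ft_i$ and $S:=\frac1N\sum_iS_i$ are symmetric matrices with non-negative entries. Take $u_0\in\ell^2G$ strictly positive and let $u:=\sum_{n\geq0}\eps^{-3n}S^nu_0$. Then $u>0$ and $Su\leq\eps^3u$. The functions $\varphi_i:=(S_iu)/u$ are non-negative and satisfy $\frac1N\sum_i\varphi_i\leq\eps^3$. Hence the sets $P_i:=\{\varphi_i>\eps^2\}$ satisfy Definition \ref{def:frame}(a).

For $\zeta\in\ell^2G$ and $g,h\in G$, we have
$$2|\zeta(g)\zeta(h)|\leq\frac{u(h)}{u(g)}|\zeta(g)|^2+\frac{u(g)}{u(h)}|\zeta(h)|^2,$$
so that $\langle S_i|\zeta|,|\zeta|\rangle\leq\sum_g\varphi_i(g)|\zeta(g)|^2$. The coefficients of $z^*z$ have modulus at most $1$. Thus, if $\zeta$ vanishes on $P_i$, then $\|zt_i\zeta\|^2\leq(\|z\|_2^2+\eps^2)\|\zeta\|^2$. For arbitrary $\zeta$, this gives
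\begin{equation}\label{eq:schur}
\|zt_i\zeta\|\leq\|1_{P_i}\zeta\|+(\|z\|_2+\eps)\|\zeta\|.
\end{equation}

Let $\xi\in q\ell^2G$. Since $qz^*zq$ commutes with the matrix units, $\|z\xi\|^2=\sum_i\|ze_{1i}\xi\|^2$. Apply \eqref{eq:schur} to $\zeta=t_i^{-1}e_{1i}\xi$ and use Minkowski's inequality.
\end{proof}

\begin{lemma}\label{lem:kashin}
For every $\delta>0$ there is $\theta>0$ with the following property. For all $N$, there is a projection $p\in M_N(\C)$ of rank at most $\delta N$ such that $\|pw\|\geq\theta\|w\|$ whenever $w\in\C^N$ has at most $\theta N$ non-zero coordinates.
\end{lemma}
\begin{proof}
Kashin's theorem (\cite{Kas77}, see also \cite[Chapter 6]{Pis89}) gives $\kappa\in(0,1]$, depending only on $\delta$, and a subspace $L\subset\R^N$ of codimension at most $\delta N$ on which $\|v\|_1\geq\kappa\sqrt N\|v\|$. Let $p$ be the projection onto $L^\perp$ and $\theta:=\kappa^2/4$. If $w\in\R^N$ has at most $\theta N$ non-zero coordinates, then
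$$\kappa(\|w\|-\|pw\|)\leq N^{-1/2}\|w-pw\|_1\leq\tfrac\kappa2\|w\|+\|pw\|.$$
Hence $\|pw\|\geq\frac\kappa4\|w\|\geq\theta\|w\|$. For complex $w$, take real and imaginary parts.
\end{proof}

\begin{proposition}\label{prop:frame}
For each $\delta>0$ there is $\eta=\eta(\delta)\in(0,\delta]$ such that the following holds for every contraction $z$ and every $\eps$-frame for $z$.
\begin{enumerate}
\item[(a)] If $\|z\|_2+\eps+\sqrt\eps<1$, then $e_{11}\precsim1-z^*z$.
\item[(b)] If $\|z\|_2\leq\eta$ and $\eps\leq\eta$, there is a projection $e\in\operatorname{span}\{e_{ij}\}$ of rank at most $\delta N$ such that $a\precsim1-q+e$ for every $a\in C^*_r(G)_+$ with $za=a$. If also $qa=a$, then $a\precsim e$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Let $x:=N^{-1/2}\sum_it_ie_{i1}$. Then $x^*x=e_{11}$, $qx=x$ and $t_i^{-1}e_{1i}x=N^{-1/2}e_{11}$. The two conditions in Definition \ref{def:frame} give $\|zx\|\leq\sqrt\eps+\|z\|_2+\eps<1$. Therefore $x^*(1-z^*z)x$ dominates a positive multiple of $e_{11}$.

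(b) Take $\theta$ and $p=(p_{ij})$ from Lemma \ref{lem:kashin}, and choose $0<\eta\leq\min(\delta,\theta)$ with $\theta(1-3\eta)-\sqrt{6\eta}\geq\eta$. Let
$$e:=\sum_{i,j}p_{ij}e_{ij},\qquad u:=\sum_it_i^{-1}e_{ii},\qquad y:=1-q+eu.$$

We claim that $\|y\zeta\|\geq\eta$ for every unit vector $\zeta$ with $z\zeta=\zeta$. The vectors $(1-q)\zeta$ and $eu\zeta$ are orthogonal, so we may assume $\|(1-q)\zeta\|<\eta$. Put $\xi:=q\zeta$, so that $\|z\xi\|\geq1-\eta$. In $\ell^2(G,\C^N)$, consider
$$w:=(t_i^{-1}e_{1i}\xi)_{i=1}^N,\qquad w':=(1_{P_i}t_i^{-1}e_{1i}\xi)_{i=1}^N.$$
We have $\|w\|\leq1$, and $\|w'\|\geq1-3\eta$ by Definition \ref{def:frame}(b). Hence $\|w-w'\|\leq\sqrt{6\eta}$. For each $g\in G$, the vector $w'(g)$ has at most $\theta N$ non-zero coordinates. Since $e_{1i}eu\xi=\sum_jp_{ij}w_j$, we obtain
$$\|eu\zeta\|=\|pw\|\geq\theta\|w'\|-\|w-w'\|\geq\eta.$$
This proves the claim.

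If $za=a$, the claim gives $ay^*ya\geq\eta^2a^2$. Thus $a\precsim ya^2y^*\precsim1-q+e$. If also $qa=a$, then $ya=eua$, and so $a\precsim e$.
\end{proof}

We finish this section by reducing strict comparison to a statement about elements of small trace. The argument is of a standard type.

\begin{lemma}\label{lem:reduce}
Let $B$ be a simple, unital, infinite-dimensional $C^*$-algebra with a unique tracial state $\tau$, and let $m\geq1$. Suppose that, for every non-zero $b\in B_+$, there is $\gamma>0$ such that $a\precsim b^{\oplus m}$ for all $a\in B_+$ with $d_\tau(a)<\gamma$. Then $B$ has strict comparison with respect to $\tau$.
\end{lemma}
\begin{proof}
Let $a,b\in M_n(B)$ be positive contractions with $d_\tau(a)<d_\tau(b)$. We may assume that $b$ has infinite spectrum. Indeed, otherwise it is invertible in a corner of $M_n(B)$, which is infinite-dimensional, and we replace $b$ by another invertible positive contraction in this corner.

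There is then a closed interval in $(0,\infty)$ whose interior meets the spectrum of $b$ and whose spectral measure is less than $d_\tau(b)-d_\tau(a)$. By functional calculus, we get orthogonal positive contractions $b',b''\in C^*(b)$ with $b''\neq0$ and $d_\tau(b')>d_\tau(a)$. Glimm's lemma, applied in the hereditary subalgebra of a non-zero diagonal entry of $b''$, gives a non-zero $b_0\in B_+$ with $b_0^{\oplus mn}\precsim b''$. Let $\gamma$ correspond to $b_0$.

Fix $\eps>0$. Let $a_0:=(a-\eps)_+$, and take a positive contraction $a_1\in C^*(a)$ with $a_1a_0=a_0$. In the finite factor generated by $M_n(B)$ there is a partial isometry whose initial projection is the support of $a$ and whose final projection lies under the support of $b'$. By Kaplansky's density theorem, we can find a contraction $x\in M_n(B)$ and $k\geq1$ such that
$$y:=a_1^{1/2}x^*(b')^{1/k}xa_1^{1/2}\leq a_1$$
satisfies $\tau(a_1-y)<\gamma/2$. Then $r:=(a_1-y-\frac12)_+$ has $d_\tau(r)<\gamma$.

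Multiplying $a_1-\frac12\leq y+r$ on both sides by $a_0^{1/2}$, we get $a_0\precsim y+r\precsim b'\oplus r$. The diagonal entries of $r$ satisfy $r_{ii}\precsim r\precsim\bigoplus_ir_{ii}$. By hypothesis, $r\precsim b_0^{\oplus mn}\precsim b''$. Hence $a_0\precsim b$, and $a\precsim b$ since $\eps$ is arbitrary.
\end{proof}

\section{Selflessness of full groups}

Until Theorem \ref{thm:main}, we assume that $\sA(\alpha)$ is non-amenable and that $\sA(\alpha)\leq H\leq\sF(\alpha)$.

\begin{lemma}\label{lem:relative}
Let $Q\subset X$ be finite. Then $\sA(V)$ is non-amenable for some clopen $V\subset X\setminus Q$. Moreover, given $F\subset H\setminus\{1\}$ finite and $\eps>0$, there are $t_1,\dots,t_N\in\sA(X\setminus Q)$ satisfying \eqref{eq:powers}.
\end{lemma}
\begin{proof}
Take $|Q|+1$ disjoint non-empty clopen sets $V_i$ and a non-trivial element of each $\sA(V_i)$. Every conjugate $\sA(X\setminus gQ)$ of $\sA(X\setminus Q)$ contains one of these elements. Thus $\sA(X\setminus Q)$ is confined in the $C^*$-simple group $\sA(\alpha)$, hence non-amenable. The first assertion follows, and $\sA(V)$ is $C^*$-simple for all sufficiently large clopen $V\subset X\setminus Q$.

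Write $F=\{f_1,\dots,f_k\}$ and take sets $W_j$ as in Lemma \ref{lem:full}(c), missing $Q\cup FQ$. Given $n$, choose $l_1,\dots,l_n\in\prod_j\sA(W_j)$ whose $j$-th coordinates are pairwise distinct for each $j$. For $r\neq r'$, the element $l_rl_{r'}^{-1}$ moves a point of $W_j$ and no point of $f_jW_j$, so it does not commute with $f_j$. Consequently, for $f\in F$, the elements $l_r^{-1}fl_r$ are distinct. They all lie in the coset $f\sA(X\setminus Q)$.

Let $y_f:=\frac1n\sum_rl_r^{-1}fl_r$. Then $y_f^*y_f$ has trace $1/n$ and belongs to $\C\sA(V)$ for a large clopen $V\subset X\setminus Q$. By the Kadison--Schwarz inequality and Powers averaging in $\sA(V)$, there are $s_1,\dots,s_M\in\sA(V)$ such that, for all $f\in F$,
$$\Big\|\frac1M\sum_is_i^{-1}y_fs_i\Big\|^2\leq\Big\|\frac1M\sum_is_i^{-1}y_f^*y_fs_i\Big\|\leq\frac2n.$$
For $n$ large, the elements $l_rs_i$ are as required.
\end{proof}

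The next lemma is a version for F{\o}lner sets of the extension of invariant measures used in the proof of \cite[Theorem 3.5]{Sca23}.

\begin{lemma}\label{lem:folner}
Suppose that $\sA(W_0)$ is amenable for some non-empty clopen $W_0$. Given $x\in X$, $F\subset H$ finite and $\eps>0$, there is a finite set $\Phi\subset Hx$ such that
$$\Phi^-:=\{y\in\Phi:Fy\subset\Phi\}\quad\text{and}\quad\Phi^+:=\Phi\cup F^{-1}\Phi$$
satisfy $|\Phi^-|>(1-\eps)|\Phi^+|$.
\end{lemma}
\begin{proof}
Let $\rho\colon X\to W_0$ be a piecewise map which is the identity on $W_0$. It preserves the $\alpha$-orbits, which are the $H$-orbits by Lemma \ref{lem:full}(a), and it is at most $k$-to-one for some $k$. By Lemma \ref{lem:full}(a) and compactness, there is a finite set $S\subset\sA(W_0)$ such that $\rho(fy)\in S\rho(y)$ for all $y\in X$ and $f\in F$.

Given $\eps'>0$, amenability provides a non-empty finite $\Psi\subset Hx\cap W_0$ with at most $\eps'|\Psi|$ points $y$ such that $Sy\not\subset\Psi$. Let $\Phi:=\rho^{-1}(\Psi)$. Then $|\Phi\setminus\Phi^-|\leq k\eps'|\Phi|$ and $|\Phi^+\setminus\Phi|\leq|F|\,|\Phi\setminus\Phi^-|$. Take $\eps'$ small.
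\end{proof}

We now build frames from finite groups with small support. In the second case below, these groups are spread along a F{\o}lner set, an idea which Kerr and Tucker-Drob used in \cite{KTD23} to obtain property Gamma.

\begin{proposition}\label{prop:local}
Let $W\subset X$ be non-empty and open, $z\in C^*_r(H)$ a contraction and $\eps>0$. There are $g\in H$ and an $\eps$-frame for $z$ whose matrix units lie in $g^{-1}\C\sA(W)g$ and whose unit has trace greater than $1-\eps$.
\end{proposition}
\begin{proof}
We may assume that $z\in\C H$. Let $F=\{f_1,\dots,f_k\}\subset H\setminus\{1\}$ be a non-empty symmetric set such that $z^*z$ is supported on $F\cup\{1\}$.

For $n\geq6$, the non-trivial irreducible representations of $\Alt(n)$ have dimension at least $n-1$. Filling each corresponding summand of $\C\Alt(n)$ with as many copies of $M_d(\C)$ as possible, we obtain the following from Lemma \ref{lem:full}(b).
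\begin{itemize}
\item[$(*)$] For $D$ non-empty and clopen and $d\geq1$, the algebra $\C\sA(D)$ contains copies of $M_d(\C)$ whose units have trace arbitrarily close to $1$.
\end{itemize}

\emph{Case 1: $\sA(W_0)$ is non-amenable for every non-empty clopen $W_0$.}
Take sets $W_j$ as in Lemma \ref{lem:full}(c), with $Q$ a point of $W$. Then some non-empty clopen $D\subset W$ misses all the sets $W_j$ and $f_jW_j$.

Let $L_j:=\sA(f_jW_j)$, and let $R_j$ be the pointwise stabilizer of $f_jW_j$ in $H$. These groups commute and intersect trivially. Choosing representatives of the right cosets of $L_j\times R_j$, we get $\pi_j\colon H\to L_j$ with $\pi_j(lrh)=l\pi_j(h)$ for $l\in L_j$, $r\in R_j$ and $h\in H$. Apply Lemma \ref{lem:boundary} to $L_j$ and $\eps/2k$ to obtain $Y_j,\nu_j,\nu_j'$, and put
$$U:=\{h\in H:\pi_j(h)\in Y_j\text{ and }\pi_j(f_jh)\notin Y_j\text{ for all }j\},\qquad P:=H\setminus U.$$
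Then $f_jU\cap U=\emptyset$ for all $j$. Both $\sA(D)$ and $f_j\sA(D)f_j^{-1}$ are contained in $R_j$, so $U$ is invariant under left multiplication by $\sA(D)$.

Choose $l_j,l_j'\in L_j$ independently with laws $\nu_j,\nu_j'$, and let $t:=\prod_jl_j\,(f_j^{-1}l_j'f_j)$. The $2k$ factors have disjoint supports, hence $t\in l_jR_j$ and $f_jtf_j^{-1}\in l_j'R_j$. For $h\in H$, it follows that
$$\pi_j(th)=l_j\pi_j(h),\qquad\pi_j(f_jth)=l_j'\pi_j(f_jh).$$
Thus $th\in P$ with probability at most $\eps$. Write the law of $t$ as the uniform distribution on a list $t_1,\dots,t_N$. Then the sets $P_i:=t_i^{-1}P$ satisfy Definition \ref{def:frame}(a).

Take matrix units $(e_{ij})_{i,j=1}^N$ in $\C\sA(D)$ whose unit $q$ has trace greater than $1-\eps$. They commute with the $t_i$ and with $1_P$. For $\xi\in q\ell^2H$, this gives
$$\sum_i\|1_{P_i}t_i^{-1}e_{1i}\xi\|^2=\sum_i\|1_Pe_{1i}\xi\|^2=\|1_P\xi\|^2.$$
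Finally, $1_Uz^*z1_U=\|z\|_2^21_U$, so $\|z\xi\|\leq\|1_P\xi\|+\|z\|_2\|\xi\|$. We have obtained an $\eps$-frame.

\emph{Case 2: $\sA(W_0)$ is amenable for some non-empty clopen $W_0$.}
By the Baire category theorem, there is $x\in X$ such that each element of $H$ fixing $x$ fixes a neighborhood of $x$. Take $\Phi\subset Hx$ from Lemma \ref{lem:folner}. By Lemma \ref{lem:relative}, there are $t_1,\dots,t_N\in\sA(X\setminus\Phi^+)$ satisfying the norm estimate in Lemma \ref{lem:schur}. Choose $g\in H$ with $g\Phi^+\subset W$ and, for each $y\in\Phi^+$, an element $g_y\in H$ with $g_yx=y$.

Let $D$ be a clopen neighborhood of $x$ so small that:
\begin{itemize}
\item the sets $g_yD$, for $y\in\Phi^+$, are disjoint, lie in $g^{-1}W$ and are fixed pointwise by every $t_i$;
\item $fg_y$ agrees with $g_{fy}$ on $D$ whenever $f\in F$ and $y\in f^{-1}\Phi$.
\end{itemize}
The maps $\iota_y(a):=g_yag_y^{-1}$ on $\C\sA(D)$ have commuting ranges, which commute with the $t_i$. Moreover, $f\iota_y(a)f^{-1}=\iota_{fy}(a)$ for $f\in F$ and $y\in f^{-1}\Phi$.

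Let $R$ be a large integer. By $(*)$, there is a copy of $M_N(\C)\otimes M_R(\C)$ in $\C\sA(D)$ whose unit has trace $\beta$ close to $1$. Denote by $v_{ij}$ the matrix units of the first factor, and by $p_1,\dots,p_R$ the diagonal matrix units of the second. For $y\in\Psi\subset\Phi^+$, put
$$w_y^\Psi:=\sum_{r=1}^R\iota_y(p_r)\prod_{y'\in\Psi\setminus\{y\}}\iota_{y'}(p_1+\dots+p_{r-1}),\qquad e_{ij}^\Psi:=\sum_{y\in\Psi}w_y^\Psi\iota_y(v_{ij}).$$
Regarding $\iota_y(p_r)$ as the event that $y$ has label $r$, the projection $w_y^\Psi$ is the event that all points of $\Psi$ have labels and that $y$ has the strictly largest one. For fixed $\Psi$, these projections are mutually orthogonal, and they commute with every $\iota_{y'}(v_{ij})$. Hence
$$e_{ij}:=\sum_{y\in\Phi^-}w_y^{\Phi^+}\iota_y(v_{ij})$$
defines matrix units in $g^{-1}\C\sA(W)g$, with unit $q=\sum_{y\in\Phi^-}w_y^{\Phi^+}$.

If $\Phi^-\subset\Psi\subset\Phi^+$, then $w_y^{\Phi^+}\leq w_y^\Psi$ for $y\in\Phi^-$, so $e_{ij}^\Psi q=qe_{ij}^\Psi=e_{ij}$. This applies to $\Psi=\Phi$ and to $\Psi=f^{-1}\Phi$, for $f\in F$. Since $f^{-1}e_{ij}^\Phi f=e_{ij}^{f^{-1}\Phi}$, we get
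$$e_{ij}\,qfq=q\,e_{ij}^\Phi f\,q=q\,fe_{ij}^{f^{-1}\Phi}\,q=qfq\,e_{ij}.$$
Therefore the $e_{ij}$ commute with $qz^*zq$, and Lemma \ref{lem:schur} gives an $\eps$-frame.

The groups $\sA(g_yD)$ generate their direct product. Thus the labels are independent with respect to $\tau$, and each takes each value with probability $\beta/R$. With $n:=|\Phi^+|$, symmetry gives
$$\tau(q)\geq\frac{|\Phi^-|}{n}\,\beta^n\Big(1-\frac{n^2}{R}\Big).$$
This exceeds $1-\eps$ when $R$ is large and $\beta$ is close to $1$.
\end{proof}

The units in Proposition \ref{prop:local} depend on $z$. For the second application of frames, we need one projection which is filled exactly by arbitrarily large matrix algebras.

\begin{lemma}\label{lem:involution}
Let $D\subset X$ be non-empty and clopen. There is an involution $s\in\sA(D)$ such that, for every $n$, the projection $c:=(1-s)/2$ is the unit of a finite-dimensional $*$-subalgebra $\bigoplus_kM_{d_k}(\C)$ of $\C\sA(D)$ with all $d_k\geq n$.
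\end{lemma}
\begin{proof}
Take an $8$-multisection in $D$, with first level $Y$, and write its domain as $Y\times\{1,2\}\times\{1,2,3,4\}$. Let $s$ act as $(12)(34)$ on the last coordinate.

Given $n$, take an $n$-multisection in $Y$, with first level $Y_1$. Extend the identifications of its levels with $Y_1$ to a piecewise map $\rho\colon Y\to Y_1$. The images of the pieces of $\rho$ generate a finite clopen partition $(Z_l)$ of $Y_1$. Each $\rho^{-1}(Z_l)$ is the domain of a multisection with at least $n$ levels. Hence $Y\times\{1,2\}$ is identified with $\bigsqcup_lZ_l\times I_l$, where each $|I_l|$ is even and at least $n$.

Let $E:=\prod_l\big((\Z/2)^{I_l}\rtimes\Sym(I_l)\big)$. Its $l$-th factor acts faithfully on $I_l\times\{1,2,3,4\}$, with each $\Z/2$ acting as $(12)(34)$ on its own fiber. All these permutations are even, so $E\leq\sA(D)$. The element $s$ is the product of the generators of all the copies of $\Z/2$, and it is central in $E$.

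Consider an irreducible representation of $E$ in which $s$ acts as $-1$. A character of $\prod_l(\Z/2)^{I_l}$ occurring in it corresponds to subsets $J_l\subset I_l$ with $\sum_l|J_l|$ odd. Some $J_l$ is then neither empty nor all of $I_l$, so this character has at least $|I_l|\geq n$ conjugates. All of them occur in the representation. Therefore $c\,\C E$ is as required.
\end{proof}

\begin{theorem}\label{thm:main}
Suppose that $\alpha$ is a minimal action of a countable group on the Cantor set and that $\sA(\alpha)\leq H\leq\sF(\alpha)$. Then the following are equivalent:
\begin{enumerate}
\item[(i)] $\sA(\alpha)$ is non-amenable;
\item[(ii)] $H$ is $C^*$-simple;
\item[(iii)] $H$ is $C^*$-selfless.
\end{enumerate}
\end{theorem}
\begin{proof}
The equivalence of (i) and (ii) is \cite[Theorem 3.5]{Sca23}, and (iii) implies (ii) by \cite{Rob25}. Assume (i) and (ii). By \cite{Rob26}, it suffices to verify the hypothesis of Lemma \ref{lem:reduce} for $B:=C^*_r(H)$.

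By Lemma \ref{lem:relative}, there is a partition $X=V\sqcup D\sqcup W$ into non-empty clopen sets with $\sA(V)$ non-amenable. Then $\sA(V\cup D)$ and $\sA(V\cup W)$ are $C^*$-simple. Take $s\in\sA(D)$ and $c$ from Lemma \ref{lem:involution}. Powers averaging gives $g_1,\dots,g_m\in\sA(V\cup D)$ such that $\sum_jg_j^{-1}cg_j$ is invertible. Any projection $p\in\C\sA(W)$ commutes with $c$ and with the $g_j$, hence
\begin{equation}\label{eq:cover}
p\precsim\sum_{j=1}^mg_j^{-1}(pc)g_j\precsim(pc)^{\oplus m}.
\end{equation}
We check the hypothesis with this $m$. Fix a non-zero positive contraction $b\in B$.

\emph{Step 1: there is a non-zero projection $r\in\C\sA(W)$ with $r\precsim b$.}
The contraction $z:=(1-b)^{1/2}$ has $\|z\|_2<1$. Apply Proposition \ref{prop:local} with $\eps$ small. By Proposition \ref{prop:frame}(a), $e_{11}\precsim b$. Put $r:=ge_{11}g^{-1}$.

\emph{Step 2: there is $\eta_1>0$ such that $p\precsim b^{\oplus m}$ for every projection $p\in\C\sA(W)$ with $\tau(p)\leq\eta_1^2$.}
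Choose $\eps>0$ with $\|1-r\|_2+\eps+\sqrt\eps<1$. Powers averaging in $\sA(V\cup W)$ gives a list of $N$ elements satisfying the estimate of Lemma \ref{lem:schur} for $z=1-r$. These elements and $r$ commute with $\C\sA(D)$. By Lemma \ref{lem:schur} and Proposition \ref{prop:frame}(a),
\begin{equation}\label{eq:lower}
e_{11}\precsim r\quad\text{for all matrix units $(e_{ij})_{i,j=1}^N$ in }\C\sA(D).
\end{equation}

Let $\eta_1:=\eta(1/N)$, and let $p$ be as in the statement of this step. Apply Powers averaging in $\sA(V\cup W)$ to the non-trivial elements of the support of $p$, and repeat the resulting list periodically. We obtain $n$ and a sequence $(t_i)$ in $\sA(V\cup W)$ such that, for every $d\geq n$, the list $t_1,\dots,t_d$ satisfies the estimate of Lemma \ref{lem:schur} for $z=p$ and $\eps=\eta_1$.

Take $\bigoplus_kM_{d_k}(\C)\subset\C\sA(D)$ from Lemma \ref{lem:involution}, and let $c_k$ be the unit of the $k$-th summand. The matrix units of this summand commute with $p$ and with the $t_i$, so they are part of an $\eta_1$-frame for $p$. Proposition \ref{prop:frame}(b), applied to $a=pc_k$, gives a projection $e_k\in M_{d_k}(\C)$ of rank at most $d_k/N$ with $pc_k\precsim e_k$.

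By the bound on the ranks, $\sum_ke_k$ is the first diagonal entry of a system of $N\times N$ matrix units in $\bigoplus_kM_{d_k}(\C)$. Hence \eqref{eq:lower} gives $pc\precsim\sum_ke_k\precsim r\precsim b$. By \eqref{eq:cover}, $p\precsim b^{\oplus m}$.

\emph{Step 3: conclusion.}
Let $\delta:=\eta_1^2/2$ and $\eta_2:=\eta(\delta)$. Suppose that $a\in B_+$ and $d_\tau(a)<\eta_2^2$. Given $\eps>0$, take a positive contraction $z\in C^*(a)$ with $z(a-\eps)_+=(a-\eps)_+$. Then $\|z\|_2\leq\eta_2$. Take $g$ and an $\eta_2$-frame for $z$ from Proposition \ref{prop:local}. By Proposition \ref{prop:frame}(b),
$$(a-\eps)_+\precsim1-q+e,\qquad\tau(1-q+e)\leq\eta_2+\delta\leq\eta_1^2.$$
The projection $g(1-q+e)g^{-1}$ lies in $\C\sA(W)$, so Step 2 gives $(a-\eps)_+\precsim b^{\oplus m}$. Since $\eps$ is arbitrary, $a\precsim b^{\oplus m}$.
\end{proof}

\begin{corollary}\label{cor:main}
If the conditions of Theorem \ref{thm:main} hold, then $C^*_r(H)$ has strict comparison, stable rank one, real rank zero and a unique normalized $2$-quasitrace.
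\end{corollary}
\begin{proof}
Everything except real rank zero follows from \cite[Theorem 3.1]{Rob25}. By \cite[Proposition 6.1]{Bel26}, which rests on a criterion of R{\o}rdam, a simple unital $C^*$-algebra with stable rank one, strict comparison and a trace as its only normalized quasitrace has real rank zero if it contains $C(X)$ unitally. This is the case here, since $3$-cycles with disjoint supports generate a copy of $\bigoplus_{\mathbb N}\Z/3$ in $H$.
\end{proof}

\begin{remark}
We do not know whether non-amenability of $\sA(\alpha)$ passes to $\sA(W)$ for every non-empty clopen $W$. The second case of Proposition \ref{prop:local} makes Theorem \ref{thm:main} independent of this question.
\end{remark}

\begin{example}
If $\alpha$ is a minimal topologically free action of a countable non-amenable group on the Cantor set, then $\sF(\alpha)$ is $C^*$-simple by \cite{BS19}. The topological full group of the minimal $\Z^2$-subshift of Elek and Monod (\cite{EM13}) is $C^*$-simple by \cite{Sca23}. All these groups are therefore $C^*$-selfless.
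\end{example}

\begin{thebibliography}{LBMB18}

\bibitem[AGKP25]{AGKP25} T. Amrutam, D. Gao, S. Kunnawalkam Elayavalli and G. Patchell, \emph{Strict comparison in reduced group $C^*$-algebras}, Invent. Math. \textbf{242} (2025).

\bibitem[Ari26]{Ari26} R. Arimoto, \emph{$C^*$-selflessness of groups of homeomorphisms}, arXiv:2609.29399.

\bibitem[Bel26]{Bel26} J. Bell, \emph{Selfless nonnuclear crossed products}, arXiv:2609.34011.

\bibitem[BS19]{BS19} K. A. Brix and E. Scarparo, \emph{$C^*$-simplicity and representations of topological full groups of groupoids}, J. Funct. Anal. \textbf{277} (2019).

\bibitem[EM13]{EM13} G. Elek and N. Monod, \emph{On the topological full group of a minimal Cantor $\Z^2$-system}, Proc. Amer. Math. Soc. \textbf{141} (2013).

\bibitem[Gla76]{Gla76} S. Glasner, \emph{Proximal flows}, Lecture Notes in Math. 517, Springer, 1976.

\bibitem[Haa16]{Haa16} U. Haagerup, \emph{A new look at $C^*$-simplicity and the unique trace property of a group}, in Operator algebras and applications, Abel Symp. 12, Springer, 2016.

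\bibitem[Kas77]{Kas77} B. S. Kashin, \emph{Diameters of some finite-dimensional sets and classes of smooth functions}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{41} (1977).

\bibitem[Ken20]{Ken20} M. Kennedy, \emph{An intrinsic characterization of $C^*$-simplicity}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{53} (2020).

\bibitem[KTD23]{KTD23} D. Kerr and R. Tucker-Drob, \emph{Dynamical alternating groups, stability, property Gamma, and inner amenability}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{56} (2023).

\bibitem[LBMB18]{LBMB18} A. Le Boudec and N. Matte Bon, \emph{Subgroup dynamics and $C^*$-simplicity of groups of homeomorphisms}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{51} (2018).

\bibitem[MS12]{MS12} H. Matui and Y. Sato, \emph{Strict comparison and $\mathcal Z$-absorption of nuclear $C^*$-algebras}, Acta Math. \textbf{209} (2012).

\bibitem[Nek19]{Nek19} V. Nekrashevych, \emph{Simple groups of dynamical origin}, Ergodic Theory Dynam. Systems \textbf{39} (2019).

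\bibitem[Oza25]{Oza25} N. Ozawa, \emph{Proximality and selflessness for group $C^*$-algebras}, arXiv:2508.07938.

\bibitem[Pis89]{Pis89} G. Pisier, \emph{The volume of convex bodies and Banach space geometry}, Cambridge Tracts in Math. 94, Cambridge University Press, 1989.

\bibitem[Rob25]{Rob25} L. Robert, \emph{Selfless $C^*$-algebras}, Adv. Math. \textbf{478} (2025).

\bibitem[Rob26]{Rob26} L. Robert, \emph{Strict comparison and selflessness}, arXiv:2609.15776.

\bibitem[Sca23]{Sca23} E. Scarparo, \emph{A dichotomy for topological full groups}, Canad. Math. Bull. \textbf{66} (2023).

\bibitem[STW25]{STW25} C. Schafhauser, A. Tikuisis and S. White, \emph{Nuclear $C^*$-algebras: 99 problems}, arXiv:2506.10902.

\bibitem[Vig26]{Vig26} I. Vigdorovich, \emph{Selfless reduced $C^*$-algebras of linear groups}, arXiv:2602.10616.

\end{thebibliography}
\end{document}
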